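# Polarizability of 2D Julia monsters at finite permittivity and light absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polarizability of a plane particle built by iterated conformal maps is known in closed form when the particle is a perfect conductor. We treat large finite permittivity $\varepsilon$ for the filled Julia set of $z^2+c$, for every $c$ with an attracting cycle. If $c$ is reached from the main cardioid by $k\ge1$ satellite bifurcations, the conformal formula acquires a correction of order $\varepsilon^{-1/2^k}$, and its tensor amplitude is found exactly. If no finite chain of satellite bifurcations leads to $c$, the formula is not even the limit of the polarizability as $\varepsilon\to\infty$. The low-frequency absorption law of a metal monster follows.

**Introduction.** A metal cluster of complicated shape is usually treated at low frequency as a perfect conductor. In two dimensions its polarizability is then fixed by two Laurent coefficients of the exterior conformal map. Entin and Entin [1] used this to find the polarizability of "monsters" made by repeated mapping. These included clusters of the Hastings–Levitov type [2] and the Julia fractal of the square map. Their formulas concern the two extreme cases $\varepsilon=\infty$ and $\varepsilon=0$.

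Later work on finite $\varepsilon$ expresses the polarizability through infinite matrices of Grunsky coefficients, for bodies with regular boundaries [3]. The plasmon spectrum has been described for a self-similar chain of disjoint smooth bodies [4]. For touching bodies, Keller [5] showed that a single corner contact has conductance of order $\sqrt\varepsilon$, in agreement with Dykhne's checkerboard law [6]. Network approximations extend such estimates to systems of many necks [7].

None of these results covers a Julia monster. Its interior consists of infinitely many droplets. The points where it is pinched are dense in its boundary, and a pinch point need not lie on any droplet. To our knowledge it has not been established whether such a body behaves as one conductor when $\varepsilon\to\infty$.

The present paper answers this for all hyperbolic square maps with connected Julia set. The answer is yes exactly when $c$ lies in the main molecule of the Mandelbrot set. In that case we also find the leading correction. Every satellite bifurcation takes one more square root of the contact resistance, so the exponents $1/2,1/4,1/8,\dots$ all occur.

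We borrow two ideas. Paired variational bounds are the usual tool of network approximations [7]. The conformal rectangles at a repelling periodic point are those of the Pommerenke–Levin–Yoccoz inequality [8].

**Method.** Let $f(z)=z^2+c$ have an attracting cycle with multiplier $\lambda$. The particle is the filled Julia set $K$, with boundary $J$ and exterior $\Omega$. We use the following standard facts [9].

- $K$ is connected and locally connected, $J$ has zero area, and the components of $\operatorname{int}K$ are Jordan domains.
- On small discs centred on $J$, the inverse branches of $f^n$ contract exponentially with bounded distortion. Hence $\operatorname{int}K$ has positive lower density at every point of $J$.
- The map $\psi(w)=w-c/(2w)+\dots$ of $|w|>1$ onto $\Omega$ conjugates $w^2$ to $f$ and is Hölder continuous up to the circle. The ray of angle $\theta$ lands at $\psi(e^{i\theta})$.

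*Two variational formulas.* The permittivity is $\varepsilon>1$ in $K$ and $1$ outside. Put $\delta=1/\varepsilon$, and write plane vectors as complex numbers. For a unit vector $e$, the potential $u=e\cdot r+\xi$ minimizes
$$\Phi(\xi)=\int|\nabla\xi|^2+(\varepsilon-1)\int_K|\nabla u|^2,\qquad \min\Phi=4\pi\,e\cdot\chi(\varepsilon)e .$$

For a perfect conductor the potential $u_0$ vanishes on $K$, and $u_0+iv_0=\bar ew-e/w$ in $\Omega$. On the circle $v_0$ equals
$$g(\theta)=2\sin(\theta-\arg e).$$
Put $\xi_0=u_0-e\cdot r$. Green's formula gives $\int\nabla\xi_0\cdot\nabla\eta=-\int\eta\,dg$, where $\eta$ on the right is evaluated at $\psi(e^{i\theta})$. Taking $\eta=\xi_0$ gives $\Phi(\xi_0)=4\pi\,e\cdot\chi_\infty e$, with
$$\chi_\infty e=\frac e2-\frac{c\,\bar e}{4}.\tag{1}$$
This is the conformal formula of Ref. [1] for our particle.

We study the defect $\Delta=4\pi\,e\cdot(\chi_\infty-\chi(\varepsilon))e$. For an open set $V$ define
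$$\mathcal E_V(\eta)=\int_{V\cap\Omega}|\nabla\eta|^2+\varepsilon\int_{V\cap K}|\nabla\eta|^2,\qquad \mathcal F_V(v)=\int_{V\cap\Omega}|\nabla v|^2+\delta\int_{V\cap K}|\nabla v|^2,$$
and let $\mathcal E=\mathcal E_{\mathbb C}$. Since $\Phi(\xi_0+\eta)=\Phi(\xi_0)-2\int\eta\,dg+\mathcal E(\eta)$,
$$\Delta=\sup_\eta\frac{\left(\int\eta\,dg\right)^2}{\mathcal E(\eta)}.\tag{2}$$

By convex duality, $\Delta$ is also the minimum of $\int_\Omega|\mathbf D|^2+\delta\int_K|\mathbf D|^2$ over fields with $\mathbf D-\nabla\xi_0$ orthogonal to all gradients. In the plane this means $\mathbf D=\nabla\xi_0+i\nabla\zeta$. With $v=\zeta+\operatorname{Im}(\bar ez)$ we get
$$\Delta=\inf_v\left\{\int_\Omega|\nabla(v-v_0)|^2+\delta\int_K|\nabla v|^2\right\}.\tag{3}$$

A *test function* will mean a continuous Sobolev function of finite Dirichlet integral that is harmonic off $J$. It suffices to take test functions for $\eta$ and $\zeta$. Indeed, smooth functions are dense, and harmonic replacement off $J$ only improves (2) and (3). Composition with an inverse branch of $f^n$ preserves test functions and both energies.

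*Blocks and contacts.* The hyperbolic components of the main molecule are those reached from the main cardioid by finitely many satellite bifurcations. Let these have rotation numbers $r_1/q_1,\dots,r_k/q_k$, with $k\ge1$, and put $M_j=q_1\cdots q_j$.

Then $f^{M_j}$ is renormalizable, with a small filled Julia set $K_j\ni0$ [10]. We put $K_0=K$. The last set $K_k$ is the closure of a component of $\operatorname{int}K$. The components of the iterated preimages of $K_j$ will be called *blocks of level $j$*. Let $\alpha_j$ be the dividing fixed point of $K_{j-1}$. Its iterated preimages are the *contacts of level $j$*. The theory of tuning [10] gives the following picture.

(a) Exactly $q_j$ rays land at a contact of level $j$. Number their angles $\theta_l$ counterclockwise, with $l$ taken mod $q_j$. The sector between $\theta_l$ and $\theta_{l+1}$ contains one block $B_l$ of level $j$ through the contact. The inverse branch $\varphi$ of $f^{M_j}$ fixing $\alpha_j$ locally preserves each of its rays and each of its blocks. Every component of $\operatorname{int}K$ lies in exactly one block of each level.

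(b) Inside a block of level $j-1$, the blocks of level $j$ form a tree glued at contacts of level $j$. Any two are joined by a finite chain.

To see this for $j=1$, let $Y_0$ be the union of the blocks through $\alpha_1$. It is connected and invariant, and it contains the critical value. So the increasing sets $Y_n=f^{-n}(Y_0)$ are connected, and they exhaust the blocks. The blocks of $Y_n$ meet only at points of $f^{-n}(\alpha_1)$. For other $j$ the same argument applies to the renormalization.

(c) Let $j<k$ and $r/q=r_{j+1}/q_{j+1}$. The block $B_l$ at $\alpha_j$ contains a chain of blocks $X_n$ of level $j+1$ converging to $\alpha_j$, with $X_{n+1}=\varphi(X_n)$ for large $n$. The blocks $X_{n-1}$ and $X_n$ meet at a contact $p_n$. Of its $q$ angles, $r$ tend to $\theta_l$ from above and $q-r$ tend to $\theta_{l+1}$ from below. These two blocks occupy the two sectors separating the groups.

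Indeed, straightening turns $B_l$ into a filled Julia set of the $r/q$ limb, and $\alpha_j$ into its fixed point $\beta$. The $p_n$ are the successive preimages of $-\alpha$ converging to $\beta$. The point $-\alpha$ has $r$ angles in the upper half of the circle, and tuning preserves the order of angles.

(d) On a periodic component of $\operatorname{int}K$, the map $f^{M_k}$ is conformally conjugate to $z(z+\lambda)/(1+\bar\lambda z)$. The contact $\alpha_k$ corresponds to the boundary fixed point, whose multiplier is
$$\mu=\frac{2(1-\operatorname{Re}\lambda)}{1-|\lambda|^2}.$$

*The result.* For $y\in\mathbb R^q$ put $\hat y_s=q^{-1/2}\sum_ly_le^{-2\pi ils/q}$ and
$$Q(y)=\sum_{s=1}^{q-1}2\sin\frac{\pi s}{q}\,|\hat y_s|^2 .$$
If $y$ equals $1$ at $r$ consecutive places and $0$ elsewhere, then $Q(y)$ equals
$$\rho(r/q)=\frac2q\sum_{s=1}^{q-1}\frac{\sin^2(\pi sr/q)}{\sin(\pi s/q)} .$$
Define the contact resistances $R_j$ downwards from $j=k$ by
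$$a_j=\frac{\pi}{M_j\ln2},\qquad b_k=\frac{\delta\ln\mu}{\pi},\qquad R_j=\sqrt{a_jb_j},\qquad b_{j-1}=\rho(r_j/q_j)\,R_j .\tag{4}$$
Put $R_{k+1}=\delta$. Then $b_j$ is of order $R_{j+1}$, and $R_{j+1}=o(R_j)$ as $\delta\to0$.

For a contact $p$ of level 1, let $g_p$ be the vector of values of $g$ at its angles. Define the tensor $T$ by $e\cdot Te=\sum_pQ(g_p)$.

Let $\vartheta_l\in(-\pi,\pi)$ be the angles of $-\alpha_1$. The region cut off by the two extreme rays of $-\alpha_1$, on the side away from $0$, misses the critical orbit. It therefore pulls back univalently, and
$$e\cdot Te=Q\big(g(\vartheta_l)\big)+\sum_{n=0}^\infty\ \sum_{m=0}^{2^n-1}Q\!\left(g\Big(\frac{\vartheta_l+2\pi m}{2^n}\Big)\right).\tag{5}$$
The first term comes from $\alpha_1$. The inner sum is $O(2^{-n})$, and for $n\ge2$ it is positive and independent of $e$. So $T$ is finite and positive definite.

**Theorem 1.** *Let $c$ be reached from the main cardioid by $k\ge1$ satellite bifurcations, and let $\gamma=2^{-k}$. As $\varepsilon\to\infty$,*
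$$\chi(\varepsilon)=\chi_\infty-\frac{R_1}{4\pi}\,T+o(\varepsilon^{-\gamma}),\qquad R_1=\Big(\frac{\ln\mu}{\pi\varepsilon}\Big)^{\gamma}\ \prod_{j=1}^k a_j^{\,2^{-j}}\ \prod_{j=2}^k\rho(r_j/q_j)^{2^{1-j}}.\tag{6}$$

**Theorem 2.** *If $c$ is hyperbolic and lies in the Mandelbrot set outside the main molecule, then $\chi_\infty-\lim_{\varepsilon\to\infty}\chi(\varepsilon)$ is positive definite.*

In the remaining case $c$ is in the main cardioid and $K$ is a quasidisc. Then $v_0$ extends into $K$ with finite energy, and (3) gives $\Delta=O(1/\varepsilon)$.

*Elementary inequalities.* Parseval's identity and the Cauchy–Schwarz inequality give
$$\Big|\sum_lx_l(y_{l+1}-y_l)\Big|^2\le Q(x)Q(y),\qquad\text{hence}\qquad |x_{l+r}-x_l|^2\le\rho(r/q)\,Q(x).\tag{7}$$

For a sequence $x(n)\in\mathbb R^q$ and $a,b>0$ we have the ladder inequality
$$\sum_{n\ge0}\sum_l\Big[a|x_l(n+1)-x_l(n)|^2+b|x_{l+1}(n)-x_l(n)|^2\Big]\ge\sqrt{ab}\;Q(x(0)).\tag{8}$$
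To prove it, fix a mode $y_n=\hat x_s(n)$ and put $\sigma=2\sin(\pi s/q)>0$. If the left side is finite, then $y_n\to0$. So $|y_0|^2\le\sum2|y_n||y_{n+1}-y_n|$. Multiply by $\sigma\sqrt{ab}$ and bound each term by $a|y_{n+1}-y_n|^2+b\sigma^2|y_n|^2$.

We also use the Poincaré trace inequality [11]. Let two probability measures have compact support in a connected open set, and let them give mass $O(r^h)$, $h>0$, to discs of radius $r$. Then the two means of a function differ by at most a constant times the square root of its Dirichlet integral over the set.

Point values of harmonic functions are such means. Harmonic measures of simply connected domains are admissible, by Beurling's estimate. By reflection, the measures may also lie on the straight boundary of a half-annulus.

*A single contact.* Below, $C$ and $o(1)$ may depend on the chosen sets and points, but never on the test function. The constant $C$ is independent of $\delta$, and $o(1)$ refers to $\delta\to0$.

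**Lemma.** *Let $V$ be an open set, and let $v,\eta$ be test functions on $V$. In* (I) *and* (II)*, $p\in V$ is a contact of level $j$.*

(I$_j$) *If $z_l$ is on the $l$-th ray of $p$, and the ray stays in $V$ between $z_l$ and $p$, then*
$$R_j\,Q\big(v(z_l)\big)\le(1+o(1))\,\mathcal F_V(v).$$

(II$_j$) *If $z_l\in\operatorname{int}K$ lies in the component of $B_l\cap V$ containing $p$, then*
$$Q\big(\eta(z_l)\big)\le(1+o(1))\,R_j\,\mathcal E_V(\eta).$$

(III$_j$) *If $B$ is a block of level $j\ge0$ and $z,z'\in\operatorname{int}K$ lie in one component of $B\cap V$, then*
$$|\eta(z)-\eta(z')|^2\le CR_{j+1}\,\mathcal E_V(\eta).$$

Moving the points $z_l$ affects only the $o(1)$ term. In (I$_j$) this follows from the Poincaré inequality and $R_j\to0$. In (II$_j$) it follows from (III$_j$). We may therefore shrink $V$, choose the points freely, and take $p=\alpha_j$.

Let $V_0\subset V$ be a disc in a coordinate where $\varphi$ is linear. A *cell* $N$ is an annulus with closure in $V_0\setminus\{p\}$. The images $\varphi^n(N)$ have bounded overlap, so their energies sum to at most $C$ times the energy in $V$. We enlarge $N$ whenever it must contain a given compact subset of $V_0\setminus\{p\}$.

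Near the ray $l$ write $w=\exp(i\theta_l+s)$, with $\operatorname{Re}s>0$. Here $\varphi$ acts as $s\mapsto2^{-M_j}s$. For small $s_0$, let $H_l$ be the half-annulus $2^{-M_j}s_0<|s|<s_0$. In the coordinate $\ln s$ it is a rectangle of length $L=\pi/a_j$ and width $\pi$. Let $S_l$ be its part with $|\arg s|<\pi/2-\tau$, where $\tau>0$ is small.

We also choose a set $W_l$ in each sector, close to $p$.

- If $j<k$, then $W_l$ is a small disc about one contact $p_{n_*}$ of the chain (c), with $n_*$ large.
- If $j=k$, then by (d) the interior of $B_l$ near $p$ is conformally a half-disc on which $\varphi$ is $t\mapsto t/\mu$. We take for $W_l$ one half-annulus $t_0/\mu<|t|<t_0$. It is a conformal rectangle of length $\ln\mu$ and width $\pi$. Its two lateral sides have external angles just above $\theta_l$ and just below $\theta_{l+1}$, respectively.

The closure of $S_l$ is a compact subset of $\Omega$. So we can arrange that all the sets $\varphi^n(S_l)$ and $\varphi^n(W_l)$, $n\ge0$, are pairwise disjoint.

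*Proof of* (I). We use downward induction on $j$. Let $x_l(n)$ be the mean of $v$ over the arc $|s|=2^{-nM_j}s_0$, $|\arg s|<\pi/2-\tau$. The Cauchy–Schwarz inequality along the rectangle gives
$$(1-2\tau/\pi)\,a_j\,|x_l(1)-x_l(0)|^2\le\mathcal F_{S_l}(v).\tag{9}$$
We claim that also
$$b_j\,|x_{l+1}(0)-x_l(0)|^2\le(1+o(1))\,\mathcal F_{W_l}(v)+o(1)\,\mathcal F_N(v).\tag{10}$$

For $j=k$, let $m_\pm$ be the means of $v$ over the lateral sides of $W_l$. The Cauchy–Schwarz inequality across the rectangle gives $b_k|m_+-m_-|^2\le\mathcal F_{W_l}(v)$.

The measures defining $m_\pm$ are bounded by multiples of the interior harmonic measure. Lift them to the $w$ circle by choosing one external angle for each point. Since $\psi$ is Hölder, the lifted measures give mass $O(r^h)$ to arcs of length $r$. The trace inequality in the exterior half-annuli now shows that $m_\pm$ differ from $x_l(0)$ and $x_{l+1}(0)$ by at most $C\mathcal F_N(v)^{1/2}$. As $b_k\to0$, (10) follows.

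For $j<k$, apply (I$_{j+1}$) at $p_{n_*}$ in $W_l$. By (c) and the Poincaré inequality in $\Omega$, the values of $v$ on $r_{j+1}$ consecutive rays are within $C\mathcal F_N(v)^{1/2}$ of $x_l(0)$. The other values are equally close to $x_{l+1}(0)$. Since $Q^{1/2}$ is a seminorm,
$$\sqrt{\rho R_{j+1}}\;|x_{l+1}(0)-x_l(0)|\le(1+o(1))\,\mathcal F_{W_l}(v)^{1/2}+C\sqrt{R_{j+1}}\;\mathcal F_N(v)^{1/2},$$
where $\rho=\rho(r_{j+1}/q_{j+1})$. This is (10).

Now apply (9) and (10) to $v\circ\varphi^n$ and sum over $n$ and $l$. The main terms come from disjoint sets, so (8) gives
$$\sqrt{1-2\tau/\pi}\;R_j\,Q(x(0))\le(1+o(1))\,\mathcal F_V(v).$$
Replace $x_l(0)$ by $v(z_l)$ using the Poincaré inequality, and let $\tau\to0$. This proves (I$_j$).

*Proof of* (II) *and* (III). We run a downward induction twice. The first run proves (III), together with (II) with a constant $C$ in place of $1+o(1)$. The second run gives the sharp constant.

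Statement (III$_k$) is the Poincaré inequality inside one component of $\operatorname{int}K$, where the energy has weight $\varepsilon$.

Next, (III$_{j-1}$) follows from (III$_j$) and the rough form of (II$_j$). Join $z$ to $z'$ by an arc in $B\cap V$. By (b), the arc crosses finitely many blocks of level $j$. Choose interior points of these blocks near each contact crossed, using local connectivity. Apply (II$_j$) across the contacts and (III$_j$) within the blocks.

It remains to prove (II$_j$). If $j<k$, take $z_l\in X_{n_*-1}\cap\operatorname{int}K$ and put $x_l(n)=\eta(\varphi^nz_l)$. If $j=k$, take $z_l\in W_l$ and let $x_l(n)$ be the mean of $\eta$ over the semicircle $|t|=t_0\mu^{-n}$. In the latter case $|x_l(0)-\eta(z_l)|^2\le C\delta\,\mathcal E_N(\eta)$. In both cases
$$b_j^{-1}|x_l(1)-x_l(0)|^2\le(1+o(1))\,\mathcal E_{W_l}(\eta)+o(1)\,\mathcal E_N(\eta).\tag{11}$$

For $j=k$ this is the Cauchy–Schwarz inequality along $W_l$. For $j<k$, choose points near $p_{n_*}$ in $X_{n_*-1}$ and in $X_{n_*}$. By (c), their sectors are $r_{j+1}$ steps apart. So (7) and (II$_{j+1}$) bound the squared difference of the two values by $(1+o(1))\,b_j\mathcal E_{W_l}(\eta)$. Passing from these points to $z_l$ and $\varphi(z_l)$ costs $CR_{j+2}\mathcal E_N=o(b_j)\mathcal E_N$, by (III$_{j+1}$). In the first run, (11) holds with $C$ in place of $1+o(1)$.

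The Poincaré inequality in the annulus $N$ gives $|x_l(0)-x_{l-1}(0)|^2\le C\mathcal E_N(\eta)$. Apply this and (11) to $\eta\circ\varphi^n$, sum, and use (8). The result is $Q(x(0))\le CR_j\mathcal E_V(\eta)$. This completes the first run, and in particular proves (III$_0$).

For the second run, let $m_\pm$ now be the means of $\eta$ over the two sides of $H_l$ on the circle, with respect to $d\ln|s|$. We claim that
$$|m_+-x_l(0)|+|m_--x_{l-1}(0)|\le o(1)\,\mathcal E_N(\eta)^{1/2}.\tag{12}$$
The side with angles above $\theta_l$ is joined to $z_l$ by a continuum in $K\cap V_0$ that avoids $p$. For this, take the image of a longer arc of angles, together with $X_{n_*-1}$ or $\overline W_l$. Let $N$ contain this continuum, and let $G$ be the component of $K\cap N$ containing it.

Suppose the bound on the first term of (12) fails. Then along some sequence $\delta\to0$ there are test functions with $\mathcal E_N\le1$, vanishing at $z_l$, whose means $m_+$ stay away from $0$. A subsequence converges weakly in $W^{1,2}_{\rm loc}(N)$. By (III$_0$), the limit vanishes on $G\cap\operatorname{int}K$.

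Now $G$ is relatively open in $K$, and $\operatorname{int}K$ has positive lower density on $J$. So the limit vanishes at each of its Lebesgue points in $G$, that is, outside a set of zero capacity [11]. The mean $m_+$ is taken against a measure bounded by a multiple of harmonic measure. It is therefore weakly continuous and ignores sets of zero capacity. Thus $m_+\to0$, a contradiction. The second term is treated in the same way.

Apply the Cauchy–Schwarz inequality across $S_l$ and across the two strips of width $\tau$ that make up $H_l\setminus S_l$. With (12) this gives
$$a_j^{-1/2}|x_l(0)-x_{l-1}(0)|\le\mathcal E_{S_l}(\eta)^{1/2}+2\sqrt{\tau/\pi}\;\mathcal E_{H_l}(\eta)^{1/2}+o(1)\,\mathcal E_N(\eta)^{1/2}.\tag{13}$$
Sum (11) and the square of (13) over $l$ and over the functions $\eta\circ\varphi^n$. The sets $\varphi^n(H_l)$ are disjoint from one another. Inequality (8), with coefficients $b_j^{-1}$ and $a_j^{-1}$, yields
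$$R_j^{-1}Q(x(0))\le\big(1+C\sqrt\tau+o(1)\big)\,\mathcal E_V(\eta),$$
with $C$ independent of $\tau$. Letting $\tau\to0$ proves (II$_j$) and the Lemma.

*Upper bound in Theorem 1.* Fix a small disc about $\alpha_1$, and points $z_l\in B_l\cap\operatorname{int}K$ in it. The angles of the points of $f^{-n}(\alpha_1)$ cut the circle into $q_12^n$ arcs of depth $n$, each shorter than $2\pi2^{-n}$.

Suppose an arc starts at $\theta$, with $2^n\theta=\theta_l$. Mark it with the image of $z_l$ under the branch of $f^{-n}$ that takes $\alpha_1$ to $\psi(e^{i\theta})$. Let $\eta_n$ be the step function that equals, on each arc, the value of $\eta$ at its mark. Then $\eta_n\to\eta\circ\psi$ uniformly.

Choose a large $n_0$. For each arc of depth $n_0$, its image, its mark and the marks of its subarcs of the next depth then lie in one component of $K\cap V$. Here $V$ is a small disc centred on $J$ that misses the critical orbit.

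Every deeper configuration is a pull-back of one of these finitely many, and different inverse branches have disjoint images. Hence (III$_0$) gives
$$\sum|\eta_{n+1}-\eta_n|^2\le CR_1\mathcal E(\eta),$$
where the sum is over the arcs of depth $n+1$ and $C$ is independent of $n\ge n_0$. Since $g$ is Lipschitz, the Cauchy–Schwarz inequality and summation over depths give
$$\Big|\int(\eta-\eta_n)\,dg\Big|\le C\,2^{-n/2}\big(R_1\mathcal E(\eta)\big)^{1/2}.\tag{14}$$

Now fix $n$. The rays landing on $f^{-n}(\alpha_1)$ cut the plane into regions. By (b), the marks of all arcs of one region lie in a single block of $Y_n$. By (III$_1$), the values of $\eta$ at these marks differ by $O(\sqrt{R_2\mathcal E})$.

Each contact on the boundary of a region contributes the sector $(\theta_l,\theta_{l+1})$ containing that region. The arcs of the region start at these $\theta_l$ and end at these $\theta_{l+1}$. Regrouping the terms therefore gives
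$$\int\eta_n\,dg=\sum_{p\in f^{-n}(\alpha_1)}\ \sum_l\eta(z_{p,l})\,\big(g(\theta_{l+1})-g(\theta_l)\big)+O\big(\sqrt{R_2\mathcal E(\eta)}\big).$$
Here $\theta_l$ are the angles of $p$, and $z_{p,l}$ is an interior point of its $l$-th block close to $p$.

Apply (7), and then (II$_1$) in disjoint discs about these finitely many contacts. Since $R_2=o(R_1)$,
$$\Big|\int\eta_n\,dg\Big|\le(1+o(1))\,\big(R_1\mathcal E(\eta)\big)^{1/2}(e\cdot Te)^{1/2}.$$
Insert this and (14) into (2). Let $\delta\to0$ and then $n\to\infty$. We obtain $\limsup\Delta/R_1\le e\cdot Te$.

*Lower bound in Theorem 1.* Take $v$ for which the functional in (3) is at most $\Delta+\delta$. The function $h=v-v_0$ is harmonic and bounded in $\Omega$. By the upper bound, its Dirichlet integral is $O(R_1)$.

Fix finitely many contacts $p$ of level 1. For each, fix an inverse branch $F_p$ taking $\alpha_1$ to $p$. Apply (I$_1$), on a fixed small disc $V$, to $v\circ F_p\circ\varphi^n$ with $n=\lceil\log_2\varepsilon\rceil$. For large $\varepsilon$ the sets $F_p\varphi^n(V)$ are disjoint. In the $w$ plane, their exterior parts lie within distance $O(\delta)$ of the angles of $p$. So $v_0$ has Dirichlet integral $O(\delta^2)$ on them.

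The points where $v$ is evaluated are at distance at least a fixed power of $\delta$ from the circle. A Fourier expansion gives
$$|h(w)-h(\infty)|^2\le C\ln\frac1{1-|w|^{-2}}\int_\Omega|\nabla h|^2,$$
which at these points is $O(R_1\ln\varepsilon)=o(1)$. Up to a common constant, the values of $v$ there tend to the entries of $g_p$. Summing (I$_1$) over the chosen contacts gives
$$R_1\sum_pQ(g_p)\le\Delta+o(R_1).$$
The finite set was arbitrary, so $\liminf\Delta/R_1\ge e\cdot Te$. Solving the recursion (4) gives (6), and Theorem 1 is proved.

*Proof of Theorem 2.* We use a theorem of Bruin and Schleicher [12]. Outside the main molecule, the set of angles whose ray lands together with another ray has positive Hausdorff dimension.

By (3), $\Delta$ decreases as $\varepsilon$ grows. Suppose it tends to zero for some $e$. Then there are continuous functions $v_n$ on the plane with $v_n\circ\psi\to g$ in $H^{1/2}$ of the circle. A subsequence converges pointwise outside a set $Z$ of zero logarithmic capacity [11], and $Z$ has Hausdorff dimension zero. Thus $g(\theta)=g(\theta')$ whenever $\theta,\theta'\notin Z$ land together.

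The Hölder map $\psi$ preserves dimension zero, and so does taking preimages under $\psi$. To see the latter, note that a disc of radius $r$ centred on $J$ lies in the image of a disc of fixed size under a branch of $f^{-n}$, with $n$ proportional to $\ln(1/r)$. Its angles are therefore covered by a bounded number of arcs of length $C2^{-n}\le Cr^h$.

It follows that the angles landing on the grand orbit of $\psi(Z)$ form a set of dimension zero. By the quoted theorem, some point $z$ outside this grand orbit receives two rays.

Choose a dyadic angle $\theta_0$ with $g'(\theta_0)\ne0$. Its ray is the only one at its landing point. Iterated preimages of $z$ accumulate at that point. Each has two distinct angles with equal values of $g$, and these angles tend to $\theta_0$. This is impossible, because $g$ is injective near $\theta_0$. Theorem 2 is proved.

**Examples.** The Mandelbrot monster of Ref. [1] is the case $c=-1$. Here $k=1$, $q_1=2$, $\mu=2$ and $R_1=(2\varepsilon)^{-1/2}$. The angles are $\vartheta=\pm\pi/3$, and $Q(y)=(y_1-y_2)^2$. Formula (5) gives
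$$T_{xx}=32+8S,\qquad T_{yy}=8S,\qquad T_{xy}=0,\qquad S=\sum_{n\ge2}2^n\sin^2\frac{\pi}{3\cdot2^n}\approx0.541 .$$
Therefore
$$\chi_{xx}=\frac34-\frac{\sqrt2\,(4+S)}{\pi\sqrt\varepsilon}+o(\varepsilon^{-1/2}),\qquad \chi_{yy}=\frac14-\frac{\sqrt2\,S}{\pi\sqrt\varepsilon}+o(\varepsilon^{-1/2}).$$
Our normalization is that of the general formula of Ref. [1], in which the conducting unit disc has $\chi=1/2$. The limiting values printed there for this example are twice $3/4$ and $1/4$.

At the centre of any component attached to the main cardioid with rotation number $r/q$, one has $R_1=(q\varepsilon)^{-1/2}$. For the Douady rabbit, $q=3$ and $\vartheta=-5\pi/7,\,-3\pi/7,\,\pi/7$.

Along the period-doubling cascade $\rho(1/2)=1$, and $T$ is the same as for $c=-1$. At the centre of period 4, $c\approx-1.311$,
$$R_1=\Big(\frac{\pi}{4\ln2}\Big)^{1/2}\varepsilon^{-1/4}.$$
At period 8 the exponent is $1/8$, and so on.

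The real centre of period 3, $c\approx-1.755$, is outside the main molecule. Its filled Julia set is connected. Nevertheless (1) overestimates the high-permittivity limit for every direction of the field.

**Light scattering.** The quasistatic cross-section is quadratic in $\chi e$ [1], so we need $\chi$ at complex $\varepsilon$. As in Bergman's representation [13], consider the operator with quadratic form $\int_K|\nabla\eta|^2$ in the space with squared norm $\int|\nabla\eta|^2$. Let $m$ be its spectral measure at $\xi_0$. Then (2) becomes
$$\Delta=\int_{[0,1]}\frac{dm(t)}{1+(\varepsilon-1)t}.\tag{15}$$

This continues $\chi$ to all $\varepsilon$ off the negative axis. In any closed sector that excludes that axis, $|\Delta(\varepsilon)|\le C\Delta(|\varepsilon|)$. By Vitali's theorem, (6) holds in every such sector. In particular it holds for an ohmic metal at low frequency, where $\varepsilon$ is large and imaginary.

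Write the correction in (6), for the direction $e$, as $\kappa\varepsilon^{-\gamma}$. Karamata's Tauberian theorem for Stieltjes transforms [14] turns (15) into
$$m([0,t])\sim\frac{4\kappa\sin\pi\gamma}{\gamma}\,t^\gamma,\qquad t\to0 .$$
For a lossless metal, $\varepsilon=1-\omega_p^2/\omega^2$, and the spectral point $t$ resonates at $\omega^2=\omega_p^2t$. In the limit of vanishing damping,
$$\int_0^\omega\operatorname{Im}(e\cdot\chi e)\,\frac{d\omega'}{\omega'}=\frac18\,m\big([0,\omega^2/\omega_p^2]\big)\sim\frac{\kappa\sin\pi\gamma}{2\gamma}\Big(\frac{\omega}{\omega_p}\Big)^{2\gamma}.\tag{16}$$

The monster thus absorbs light at arbitrarily low frequencies, although its material has no losses. For $c=-1$ the right side is linear in $\omega$. For period 4 it is proportional to $\sqrt\omega$. Outside the main molecule, Theorem 2 says that $m$ has an atom at $t=0$.

**Discussion.** Formula (6) has a circuit interpretation. In the perfect conductor, the charge behind a contact is proportional to an increment of $g$ between its rays. The tensor $T$ sums a quadratic form in these charges, and $R_1$ is the resistance through which they pass.

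A contact between droplets is a ladder in the logarithm of the distance, which gives Keller's square root. At the next level the rails of the ladder are themselves chains of such contacts, so the square root is taken again. The amplitude is explicit because the conformal moduli of all the rectangles involved are fixed by the dynamics.

The duality of Keller and Dykhne [6] states that $\chi(1/\varepsilon)$ is $-\chi(\varepsilon)$ rotated by a right angle. Both theorems therefore also apply to weakly conducting inclusions. They give the corresponding corrections to the conductivity and diffusion coefficient of a dilute suspension.

The results concern the ideal fractal with a local permittivity. We expect a real particle to follow (6) only while its contacts stay self-similar over the decay length of the ladder, which is of order $\varepsilon^\gamma$ periods. We have not estimated the remainder in (6), computed the limit in Theorem 2, or treated the bump and tangent-circle monsters of Ref. [1].
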